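\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\eps{\varepsilon}
\def\X{\mathcal X}
\def\B{\mathcal B}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\I{\mathcal I}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{\textbf{Fronts in steady random flows:\\ Large drift asymptotics and the bending effect}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We consider reaction-advection-diffusion equations in $\R^N$, $N\geq3$, with a steady random incompressible flow of amplitude $A$. The flow has a finite range of dependence and a nondegenerate Gaussian component, which may be arbitrarily weak. For KPP nonlinearities we prove that the spreading speed in a direction $e$, divided by $A$, converges to $\kappa\,(\bar q\cdot e)^+$ as $A\to+\infty$. Here $\bar q$ is the mean flow, and $\kappa$ is given by a variational formula which does not involve $e$. When $\bar q=0$, the speed is $o(A)$ for KPP, ZFK and combustion nonlinearities alike. Thus the linear speed-up known for periodic flows does not survive disorder. The main tool is a large deviation estimate for a tracer which is uniform as the molecular diffusion vanishes. Section \ref{sec:per} applies it to pulsating fronts in random periodic flows of large period.

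\section{Introduction}

We study how the speed of a reaction-diffusion front depends on the strength of an incompressible flow, when this flow is steady and random. It is useful to have in mind first the cases of no flow and of a periodic flow.

The homogeneous model is
\[
u_t=\eps\Delta u+f(u)\quad\hbox{in }\R^N .
\]
We assume throughout that
\begin{equation}\label{cf}
f\in C^{1}([0,1]),\qquad f(0)=f(1)=0,\qquad f\geq0,\qquad r:=\sup_{0<s\leq1}\frac{f(s)}{s}>0 .
\end{equation}
This covers the combustion and the ZFK nonlinearities. We say that $f$ is of KPP type if $r=f'(0)$. In that case localized data spread at the speed $2\sqrt{\eps r}$.

In a moving fluid the equation becomes
\begin{equation}\label{eq}
u_t+q(x)\cdot\nabla u=\eps\Delta u+f(u),\qquad \nabla\cdot q=0 .
\end{equation}
The basic question of turbulent combustion is how the speed grows when $q$ is replaced by $Aq$ with $A$ large. Measured flame speeds grow less than linearly, which is called the \emph{bending effect} \cite{Ronney}. In periodic flows, bending may or may not take place. The speed is of order $A^{1/4}$ in planar cellular flows \cite{ABP,NR,Z2}, but it is of order $A$ as soon as the flow has open channels \cite{CKOR}.

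We prove that disorder removes this alternative. For the random flows described in section \ref{sec:frame}, the only source of linear speed-up is the mean flow, and we compute the limit of the speed divided by $A$. No symmetry is assumed, and there is no small parameter in the flow. The results are stated in sections \ref{sec:drift} and \ref{sec:diff}, and proved in section \ref{sec:proofs}.

\section{The random framework}\label{sec:frame}

\subsection{Random flows and spreading speeds}

Let $N\geq3$. Let $\X$ be the set of divergence-free $C^3$ vector fields on $\R^N$ with at most linear growth, with the $C^3_{loc}$ topology. We write $\tau_xq=q(x+\cdot)$ and $B_R=B(0,R)$. A function on $\X$ is \emph{local} if it depends only on the restriction of the field to a fixed ball.

The flow is $q=q_0+g$, where $q_0$ and $g$ are independent random elements of $\X$. We assume that
\begin{equation}\label{H1}
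\left\{\begin{array}{l}
\hbox{the laws of $q_0$ and $g$ are invariant under $\tau_k$, $k\in\Z^N$,}\\
\hbox{there is $\rho\geq1$ such that the restrictions of $q_0$ (resp. of $g$)}\\
\quad\hbox{to any two sets at distance at least $\rho$ are independent,}\\
\E\exp\big(\alpha_0\|q_0\|_{C^3([0,1]^N)}\big)<+\infty\ \hbox{ for some }\alpha_0>0 .
\end{array}\right.
\end{equation}
The field $g$ is centered Gaussian, with Cameron--Martin space $\H$, and it is nondegenerate in the following sense:
\begin{equation}\label{H2}
\left\{\begin{array}{l}
\hbox{for every open ball $\mathcal O$, each smooth divergence-free field with compact}\\
\hbox{support in $\mathcal O$ is a $C^1$ limit of elements of $\H$ with compact support in $\mathcal O$.}
\end{array}\right.
\end{equation}
We use two standard facts \cite{Bog}. First, $q+h$ and $q$ have equivalent laws for each $h\in\H$. Second, if $h_1,\dots,h_N$ are orthonormal in $\H$, then
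\begin{equation}\label{dec}
q=q^\perp+\zeta_1h_1+\dots+\zeta_Nh_N,
\end{equation}
where $\zeta$ is a standard Gaussian vector independent of $q^\perp$.

Here is the model example. Take independent white noises $W_{ij}$, $i<j$, put $W_{ji}=-W_{ij}$ and $W_{ii}=0$, and set
\begin{equation}\label{example}
g_i=\sigma\sum_j\partial_j(\mathsf K*W_{ij}),\qquad\sigma>0 .
\end{equation}
The kernel $\mathsf K$ is radial, of class $C^6$ and compactly supported, and its Fourier transform is bounded below by a negative power of $1+|k|$ (see \cite{Wen} for such kernels). This flow is isotropic and has zero mean. A smooth compactly supported divergence-free field has a smooth compactly supported antisymmetric potential, so it belongs to $\H$, and (\ref{H2}) holds. The field $q_0$ can then be zero, or any deterministic $\Z^N$-periodic flow of class $C^3$, or a non-Gaussian random flow satisfying (\ref{H1}).

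Let $\mu$ be the law of $\tau_yq$, where $y$ is uniform in $[0,1]^N$, and let $\langle\cdot\rangle$ be the mean with respect to $\mu$. This law is invariant and ergodic under all translations. The \emph{mean flow} is $\bar q=\langle q(0)\rangle$.

Let $\Phi_t$ be the flow of $q$, and put $S_tq=\tau_{\Phi_t(0)}q$. Since $\Phi_t$ preserves volume, $S_t$ preserves $\mu$ \cite{PS}. By Birkhoff's theorem, the limit
\[
V=\lim_{t\to\pm\infty}\frac{\Phi_t(0)}{t}
\]
exists $\mu$-almost surely, it is the same on both sides, and $\langle V\rangle=\bar q$. We call $\B=\{V\neq0\}$ the \emph{ballistic set}, and we put $\theta=\mu(\B)$.

\begin{defin}
Let $u$ be the bounded solution of (\ref{eq}) with a continuous, compactly supported initial datum $0\leq u_0\leq1$, $u_0\not\equiv0$. The spreading speed in a unit direction $e$ is
\[
c^*_{\eps,q,f}(e)=\inf\Big\{c\in\R\ ;\ \lim_{t\to+\infty}\int_{\{x\cdot e\geq ct\}}u(t,x)\,dx=0\Big\}.
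\]
\end{defin}
All the almost sure bounds below hold simultaneously for all $u_0$, so we omit $u_0$ from the notation. A change of the time unit gives
\begin{equation}\label{scaling}
c^*_{1,Aq,f}(e)=A\,c^*_{\eps,q,\eps f}(e),\qquad \eps=1/A .
\end{equation}

\subsection{Known results on large drifts and small diffusion}

In a periodic flow, pulsating fronts exist above a minimal speed \cite{BH}, which is given by an eigenvalue formula in the KPP case \cite{BHN1}. Its large drift limit was bounded below in \cite{BHN2} and computed for shear flows in \cite{Heinze}. The general answer is the following (see also \cite{EK}).

\begin{thm}[Zlato\v s \cite{Z1}]\label{thZ}
Let $q$ be a periodic divergence-free $C^{1,\delta}$ flow with zero average over its periodicity cell $C$. Let $f\in C^{1,\delta}$ be of KPP type, positive in $(0,1)$ and nonincreasing near $1$. The minimal speed of pulsating fronts for the flow $Aq$, with $\eps=1$, divided by $A$, converges as $A\to+\infty$ to
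\begin{equation}\label{Z}
\sup\Big\{\int_C(q\cdot e)\,w^2\ ;\ w\in H^1_{loc}\hbox{ periodic},\ q\cdot\nabla w=0,\ \int_Cw^2=1,\ \int_C|\nabla w|^2\leq r\Big\}.
\end{equation}
\end{thm}

For a shear flow in the direction $e$, El Smaily \cite[Theorem 3.3]{E} proved that the KPP minimal speed tends to $\max q\cdot e$ as $\eps\to0$ (in our sign convention), however slow the reaction is. He left open the case of a general advection and that of the other nonlinearities.

Spreading speeds have a variational characterization in several classes of random media \cite{GF,NX2}. They grow linearly in random shear flows in a channel \cite{NX1}. The related problem of the effective diffusivity of strong random flows is studied in \cite{FP}. For steady random flows which are not shear flows, in dimension three or more, we know of no earlier determination of the large drift limit of the speed.

The proof of (\ref{Z}) rests on the compactness of the periodicity cell. In the whole space this is lost, since a front could travel along a system of channels of vanishing density, which no stationary function $w$ would detect. Excluding such channels is the main part of our work.

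\section{The spreading speed within large drifts}\label{sec:drift}

We need a preliminary fact on the streamlines in order to state the limit.

\begin{prop}\label{erg}
Under (\ref{H1}) and (\ref{H2}), every $S_t$-invariant function is almost surely constant on $\B$. In particular $V$ equals a constant $v$ on $\B$, and $\theta v=\bar q$. Hence $\theta>0$ if and only if $\bar q\neq0$. We put $v=0$ when $\bar q=0$.
\end{prop}

A function $w\in L^2(\mu)$ is identified with the stationary function $x\mapsto w(\tau_xq)$. Let $\I$ be the set of \emph{stationary first integrals}, that is, of the functions $w\geq0$ such that $\langle w^2+|\nabla w|^2\rangle<+\infty$ and $w\circ S_t=w$ almost surely for every $t$. They satisfy $q\cdot\nabla w=0$. If $\bar q\neq0$, each $w\in\I$ takes a constant value $a(w)$ on $\B$, and we define
\begin{equation}\label{kappa}
\kappa(r)=\sup\big\{a(w)^2\ ;\ w\in\I,\ \langle w^2\rangle\leq1,\ \langle|\nabla w|^2\rangle\leq r\big\}\in[1,1/\theta].
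\end{equation}
If $\bar q=0$ we put $\kappa(r)=1$.

\begin{thm}\label{main}
Assume (\ref{cf}), (\ref{H1}) and (\ref{H2}), and let $e$ be a unit vector.

a) For every $\delta>0$ there is $A_0$ such that, for each $A\geq A_0$, almost surely
\[
c^*_{1,Aq,f}(e)\leq A\big(\kappa(r)\,(\bar q\cdot e)^++\delta\big).
\]

b) If $f$ is of KPP type then, for each $A>0$, almost surely
\[
c^*_{1,Aq,f}(e)\geq A\,\kappa(r)\,(\bar q\cdot e)^+ .
\]
Thus, in the KPP case,
\begin{equation}\label{limit}
\lim_{A\to+\infty}\frac{c^*_{1,Aq,f}(e)}{A}=\kappa\big(f'(0)\big)\,(\bar q\cdot e)^+
\end{equation}
in the sense of the two bounds above.
\end{thm}

Part a), applied to the $2N$ coordinate directions, gives the bending effect.

\begin{cor}\label{bend}
Assume (\ref{cf}), (\ref{H1}), (\ref{H2}) and $\bar q=0$. For every $\delta>0$ there is $A_0$ such that, for each $A\geq A_0$, the solutions of $u_t+Aq\cdot\nabla u=\Delta u+f(u)$ with compactly supported data almost surely satisfy
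\[
\lim_{t\to+\infty}\int_{\{|x|\geq\delta At\}}u(t,x)\,dx=0 .
\]
\end{cor}

\begin{remarks}
{\rm (i) Let $q_0$ be a periodic flow of zero mean for which (\ref{Z}) is positive, for instance a nonzero shear flow in the direction $e$. Adding the field (\ref{example}) brings the limit down to $0$, for every $\sigma>0$.

(ii) The right side of (\ref{limit}) is the support function of the segment $[0,\kappa\bar q]$. At the scale $At$, the burnt region collapses onto this segment. The fluctuations of the flow act only through the number $\kappa$.

(iii) Let $\bar q\neq0$. Then $\kappa(r)>1$ exactly when $\I$ contains a nonconstant function $w$. Indeed, for small $s>0$ one can normalize $1-s\min(|w-a(w)|,1)$ and use it in (\ref{kappa}). In that case the front outruns the mean flow, by avoiding the fluid that does not drift.}
\end{remarks}

\section{The spreading speed within small diffusion and reaction factors}\label{sec:diff}

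By (\ref{scaling}), a large drift amounts to a diffusion and a reaction which are small and of the same order. The next result does not link these two parameters.

\begin{thm}\label{small}
Assume (\ref{H1}) and (\ref{H2}), and let $e$ be a unit vector. For every $\eta>0$ there are $\eps_0,r_0>0$ such that, if $0<\eps\leq\eps_0$ and $f$ satisfies (\ref{cf}) with $r\leq r_0$, then almost surely
\[
c^*_{\eps,q,f}(e)\leq(v\cdot e)^++\eta .
\]
\end{thm}

For a flow of zero mean and a slow reaction, the speed is therefore small uniformly as $\eps\to0$. This is the opposite of what happens in the shear flows of \cite{E}.

Theorems \ref{main} and \ref{small} rest on an estimate for a tracer. Let $\beta$ be $\sqrt{2\eps}$ times a standard Brownian motion independent of $q$, and let
\[
X_t=y+\int_0^tq(X_s)\,ds+\beta_t,\qquad H_t=\max_{0\leq s\leq t}(X_s-y)\cdot e .
\]
From now on $\P$ is the joint law of $q$ and $\beta$.

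\begin{thm}\label{LD}
Assume (\ref{H1}) and (\ref{H2}). Let $e$ be a unit vector and $\eta>0$. Let $\psi\geq0$ be a bounded, continuous and local function on $\X$ such that $\langle\psi\,1_\B\rangle\geq\bar q\cdot e$. There are $\eps_0,\gamma,C>0$ such that, for all $\eps\in[0,\eps_0]$, $y\in\R^N$ and $t\geq1$,
\[
\P\Big(H_t\geq\int_0^t\psi(\tau_{X_s}q)\,ds+\eta t\Big)\leq Ce^{-\gamma t}.
\]
\end{thm}

When $\bar q\cdot e\leq0$ one can take $\psi=0$, so that advancing at a positive speed is exponentially unlikely. In general, the theorem says that a tracer can advance at no exponential cost only by seeing the same statistics as a typical ballistic streamline. A law of large numbers would not be enough for our purpose, because the reaction amplifies exponentially rare trajectories.

Theorem \ref{LD} is a counterpart of Varadhan's description of the zeros of the rate function for uniformly elliptic random walks in random environment \cite{Var}. Here the ellipticity disappears with $\eps$, and its role is played by the Gaussian component of the flow. The use of unexplored half-spaces comes from regeneration methods \cite{SZ,KK}. The local surgery in the proof of Proposition \ref{erg} is in the spirit of Burton and Keane \cite{BK}. For elliptic walks, the question of a unique direction of escape is treated in \cite{OAI}. In our setting incompressibility makes it much simpler.

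\section{Proofs of the stated results}\label{sec:proofs}

\subsection{Proof of Proposition \ref{erg}}

The restriction $N\geq3$ is used in this subsection: in the next lemma, and in joining two points by an embedded arc.

\begin{lem}\label{arc}
Let $\Gamma:[0,T]\to\R^N$ be an injective $C^3$ arc with $\Gamma'\neq0$. Let $p:[0,T]\to\R^N$ be $C^2$ with support in $(0,T)$, and let $\mathcal O$ be an open ball containing $\Gamma({\rm supp}\,p)$. There is a divergence-free $C^1$ field $h$, with compact support in $\mathcal O$, such that $h(\Gamma(s))=p(s)$ for all $s$. It is a $C^1$ limit of elements of $\H$ with compact support in $\mathcal O$.
\end{lem}

\noindent\textbf{Proof.} In a thin tube around the arc, let $\Gamma(s(x))$ be the point nearest to $x$, and put $z(x)=x-\Gamma(s(x))$. These functions are $C^2$. On the arc, $\nabla z$ is the projection $\Pi(s)$ onto the normal space. The matrix $(N-1)I-\Pi$ has eigenvalues $N-1$ and $N-2$, so we can set $m=((N-1)I-\Pi)^{-1}p$. Put
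\[
h_i=\sum_j\partial_j\Big[\chi(|z|)\big(m_i(s(x))z_j-m_j(s(x))z_i\big)\Big],
\]
where $\chi$ is a cut-off equal to $1$ near $0$, with small support. By antisymmetry $\nabla\cdot h=0$. On the arc, $h=(N-1)m-\Pi m=p$. The last assertion follows by mollification and (\ref{H2}).\qed

\noindent\textbf{Proof of Proposition \ref{erg}.} Let $F$ be bounded, continuous and local, and put
\[
F^\pm(x)=\lim_{t\to\pm\infty}\frac1t\int_0^tF(\tau_{\Phi_s(x)}q)\,ds .
\]
By Birkhoff's theorem,
\begin{equation}\label{fb}
\hbox{almost surely,}\quad F^+(x)=F^-(x)\quad\hbox{for almost every }x .
\end{equation}
Such functions $F$ are dense in $L^1(\mu)$, so it is enough to prove that $F^+(0)$ is constant on $\B$. Suppose it is not. There is a number $a$ such that $\B\cap\{F^+(0)<a\}$ and $\B\cap\{F^+(0)>a\}$ both have positive probability. By ergodicity there is $R$ such that, with positive probability, $B_R$ contains sets of positive volume of ballistic points of both kinds. Fix such a field $q$.

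Let $\Sigma_-$ be the set of points of $\partial B_R$ whose backward streamline never returns to $\overline{B}_R$, tends to infinity, and has $F^-<a$. Define $\Sigma_+$ in the same way with forward streamlines and $F^+>a$. Let $\nu$ be the outer normal. The map $(x,t)\mapsto\Phi_t(x)$ on $\partial B_R\times\R$ has Jacobian $|q(x)\cdot\nu|$, so the area formula gives $\int_{\Sigma_\pm}|q\cdot\nu|>0$. We can thus choose density points $x_\pm$ of $\Sigma_\pm$ with $\pm q(x_\pm)\cdot\nu>0$.

Join $x_-$ to $x_+$ inside $B_R$ by an injective $C^3$ arc $\Gamma$, with $\Gamma'\neq0$, which is a streamline of $q$ near its two ends. Lemma \ref{arc}, with $p=\Gamma'-q\circ\Gamma$, gives a field $h_0$ with compact support in $B_R$ such that $\Gamma$ is a streamline of $q+h_0$. For $h$ close to $h_0$ in $C^1$, the streamlines of $q+h$ define an entrance-to-exit diffeomorphism $\Theta_h$ on a fixed neighbourhood $D$ of $x_-$ in $\partial B_R$. It depends continuously on $h$ in the $C^1$ sense. The area of $\Theta_h(\Sigma_-\cap D)\cap\Sigma_+$ is therefore continuous in $h$. It is positive for $h=h_0$, since $x_\pm$ are density points.

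Hence this area is positive for some $h$ in a fixed countable $C^1$-dense subset of $\{h\in\H\,;\ {\rm supp}\,h\subset B_R\}$. For the field $q+h$, a set of points of positive volume then has $F^-<a<F^+$. Here we use that $F$ is local and that these streamlines tend to infinity in both directions. But each of the countably many fields $q+h$ has a law equivalent to that of $q$, and so satisfies (\ref{fb}). This is a contradiction.\qed

\subsection{Proof of Theorem \ref{LD}}

We may assume $\eta\leq1$. Define the height, the hitting times and the local size of the field by
\[
\pi(x)=(x-y)\cdot e,\qquad\sigma_n=\inf\{s\geq0\,;\ \pi(X_s)=n\},\qquad\xi(x)=1+\|q\|_{C^3(B(x,2))}.
\]
The \emph{slab} $k\in\Z$ is the set $\{k\leq\pi\leq k+1\}$. Given $t$, let $m_k$ be the supremum of $\xi(X_s)$ over the times $s\leq t$ at which $X_s$ is in slab $k$, with $m_k=0$ if there is no such time.

For an integer $n\geq0$, let $\G_n$ be the $\sigma$-field generated by the restriction of $q$ to $\{\pi\leq n\}$ and by $\beta$ stopped at $\sigma_n$. On $\{\sigma_n<\infty\}$, the restriction of $q$ to $\{\pi\geq n+\rho\}$ and the increments of $\beta$ after $\sigma_n$ are independent of each other and of $\G_n$, and have their usual laws. No constant below depends on $y$ or on $\eps$.

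\begin{lem}\label{size}
There is $C_0\geq1$ such that, for $\eps$ small and $t\geq1$, with probability at least $1-Ce^{-t}$,
\begin{equation}\label{good}
\sum_km_k\leq C_0t\qquad\hbox{and}\qquad\max_{s\leq t}|X_s-y|\leq C_0t .
\end{equation}
\end{lem}

\noindent\textbf{Proof.} For a cube $Q=k+[0,1]^N$, $k\in\Z^N$, put $\xi_Q=\sup_Q\xi$. By (\ref{H1}), Fernique's theorem and H\"older's inequality, there is $\alpha>0$ such that $\E\exp(\alpha\sum\xi_Q)\leq e^{Cn}$ for every family of $n$ cubes. There are at most $e^{Cn}$ families of $n$ cubes whose union is connected and contains $y$. Thus, outside an event of probability $Ce^{-t}$, all these families satisfy $\sum\xi_Q\leq C_1\max(n,t)$.

Cut $[0,t]$ each time the oscillation of $\beta$ since the previous cut reaches $1/2$. The durations between cuts are i.i.d. and tend to infinity in probability as $\eps\to0$. For $\eps$ small there are thus at most $t$ cuts, outside an event of probability $e^{-t}$.

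Let $n$ be the number of cubes met by $X$ up to time $t$. Select $n_1\geq n/C$ of them at mutual distances at least $2$. After first hitting a selected cube $Q$, the path moves to distance $1$ from the hitting point before it hits another one. This gives $n_1-1$ disjoint time intervals. On all but $t$ of them $\beta$ oscillates by less than $1/2$, and then the interval has length at least $1/(2\xi_Q)$. By the Cauchy--Schwarz inequality,
\[
t\geq\frac{\big((n_1-1-t)^+\big)^2}{2C_1\max(n,t)} .
\]
This forces $n\leq Ct$. Each cube meets a bounded number of slabs, so (\ref{good}) follows.\qed

The next lemma replaces ellipticity. A tracer which has entered a new half-space has a position with bounded density, even when the field ahead of it is known.

\begin{lem}\label{smear}
Let $T,\Lambda\geq1$. There are $b\in(0,1/4]$ and $C_*$ with the following property. For $n\geq0$, let $E$ be the event that $\sigma_n<\infty$ and
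\[
\begin{array}{ll}
|\beta_s-\beta_{\sigma_n}|\leq b\ \hbox{ and }\ \xi(X_s)\leq\Lambda&\hbox{ for }s\in[\sigma_n,\sigma_n+2T],\\[2pt]
\pi(X_s)\geq n+2&\hbox{ for }s\in[\sigma_n+T,\sigma_n+2T].
\end{array}
\]
Let $Z\subset\R^N$ be a random set determined by $\beta$ and by the restriction of $q$ to $\{\pi\geq n+1\}$. Then, on $\{\sigma_n<\infty\}$,
\[
\P\big(E,\ X_{\sigma_n+T}\in Z\ \big|\ \G_n\big)\leq C_*\,\E\Big[\,\big|Z\cap B(X_{\sigma_n},\Lambda T+1)\big|\ \Big|\ \G_n\Big].
\]
\end{lem}

\noindent\textbf{Proof.} Let $k\in\Z^N$ be the integer part of $X_{\sigma_n}$. We work on the $\G_n$-measurable event where $k$ has a given value. After an integer translation we may take $k=0$, so that $z=X_{\sigma_n}\in[0,1]^N$.

\underline{Step 1.} On $E$, multiplication by a cut-off turns $q$ into a field $\hat q$ which equals $q$ within distance $1$ of $X_{[\sigma_n,\sigma_n+2T]}$, is supported in a fixed ball, and has $C^3$ norm at most $C\Lambda$. The $C^2$ closure $\mathcal F$ of the set of all fields with the last two properties is compact. Let $\mathcal K$ be the set of pairs $(\hat q,z)\in\mathcal F\times[0,1]^N$ such that the streamline $\Gamma$ of $\hat q$ issued from $z$ satisfies
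\[
(\Gamma(s)-z)\cdot e\geq1\quad\hbox{for }s\in[T,2T].
\]
The set $\mathcal K$ is compact. If $b$ is small, Gronwall's lemma shows that $(\hat q,z)\in\mathcal K$ on $E$.

\underline{Step 2.} Fix $(\hat q,z)\in\mathcal K$. The streamline $\Gamma$ is injective on $[0,T]$. Otherwise it would have a period at most $T$, and would return to $z$ during $[T,2T]$. Choose $s_0\in(0,T)$ with $(\Gamma(s_0)-z)\cdot e=1/2$, and let $\mathcal O=B(\Gamma(s_0),1/8)$.

The derivative of $\Gamma(T)$ with respect to $\hat q$, in the direction $h$, is $\int_0^T\mathsf M(s)h(\Gamma(s))\,ds$, where the matrix $\mathsf M(s)$ is continuous and invertible. Apply Lemma \ref{arc} with $p$ concentrated near $s_0$. It shows that this linear map, restricted to the elements of $\H$ supported in $\mathcal O$, has a dense range. It is therefore onto $\R^N$. Choose orthonormal $h_1,\dots,h_N\in\H$, supported in $\mathcal O$, whose images form a basis.

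The solution of $x(s)=z+\int_0^s(\hat q+\sum\lambda_ih_i)(x)+\beta(s)$ and its derivative in $\lambda$ depend continuously on $(\hat q,z,\beta,\lambda)$. Hence there are $c_1,c_2>0$ and a neighbourhood of $(\hat q,z,0)$ in $\mathcal F\times\R^N\times C([0,T])$ on which the following holds. For $|\lambda|,|\lambda'|\leq c_1$, the perturbed path stays within distance $1$ of the unperturbed one, and
\begin{equation}\label{expand}
|x(T;\lambda)-x(T;\lambda')|\geq c_2|\lambda-\lambda'| .
\end{equation}
We also require that $z$ vary by less than $1/8$ in this neighbourhood. Cover $\mathcal K\times\{0\}$ by finitely many such neighbourhoods, and reduce $b$ accordingly.

\underline{Step 3.} On $E$, inequality (\ref{expand}) now holds with $q$ itself in place of $\hat q$, for one of finitely many families $(h_i)$ supported in $\{n<\pi<n+1\}$. Fix one such family and use (\ref{dec}). We have $q=q^\perp$ outside the supports of the $h_i$. Hence $\G_n$, $\sigma_n$, $z$ and $Z$ are determined by $(q^\perp,\beta)$. Given $(q^\perp,\beta)$, the point $X_{\sigma_n+T}$ is a function $G(\zeta)$ of a standard Gaussian vector.

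Tile $\R^N$ by congruent cubes of diameter $c_1$. If a cube contains a value of $\zeta$ for which (\ref{expand}) holds, then $G$ expands distances by the factor $c_2$ on this cube. The preimage in this cube of a set $Z'$ then has volume at most $c_2^{-N}|Z'|$. The maxima of the Gaussian density over the cubes have a finite sum. Thus the conditional probability that (\ref{expand}) holds and $G(\zeta)\in Z'$ is at most $C|Z'|$.

On $E$ we have $|X_{\sigma_n+T}-z|<\Lambda T+1$. It remains to take $Z'=Z\cap B(z,\Lambda T+1)$, to condition on $\G_n$, and to sum over the families.\qed

\noindent\textbf{Proof of Theorem \ref{LD}.} Put
\[
Y_s=\pi(X_s)-\int_0^s\psi(\tau_{X_u}q)\,du .
\]
We attach to each level $n$ a trial of small conditional probability. We then show that the event to be estimated forces a positive proportion of these trials to succeed.

\underline{Step 1: the scales.} Suppose that $\psi$ depends only on the field in $B_\ell$, and fix an integer $d\geq\rho+\ell+2$. Set
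\[
\eta'=\frac{\eta}{8C_0},\quad M=\Big\lceil\frac{16}\eta\Big\rceil,\quad K=\Big\lceil\frac{100C_0}\eta\Big\rceil,\quad J=\Big\lceil\frac{384K}\eta\Big\rceil,\quad\delta=2^{-4(C_0+1)/\eta}.
\]
Let $p(L,\eps)$ be the probability that $\max_{s\leq ML}Y_s\geq\eta'L$, when the starting point $y$ is uniform in $[0,1]^N$.

For $\eps=0$, Birkhoff's theorem shows that $Y_s/s$ converges. Its limit is nonpositive outside $\B$, since $\psi\geq0$. By Proposition \ref{erg}, the limit on $\B$ is $(\bar q\cdot e-\langle\psi1_\B\rangle)/\theta\leq0$. Moreover, the path depends continuously on $\beta$, and $\psi$ is continuous. Therefore
\begin{equation}\label{p}
\lim_{L\to\infty}p(L,0)=0\qquad\hbox{and}\qquad\limsup_{\eps\to0}p(L,\eps)\leq p(L,0).
\end{equation}

We define integers $L_0<\dots<L_J$, starting from $L_0=2d$. Given $L_j$, put
\[
T_j=ML_j,\qquad\Lambda_j=K(8KT_j+2),
\]
and let $b_j$ and $C_{*j}$ be given by Lemma \ref{smear} for these values. Let $N_j$ be an upper bound for the number of lattice cubes that meet a ball of radius $\Lambda_jT_j+1$. By (\ref{p}), we can choose $L_{j+1}$ such that
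\[
L_{j+1}\geq2L_j,\qquad\eta'L_{j+1}>8KT_j+1,\qquad C_{*j}N_j\,p(L_{j+1},0)<\delta/4 .
\]
Finally we choose $\eps_0$ such that Lemma \ref{size} applies and, for $\eps\leq\eps_0$ and all $j<J$,
\[
C_{*j}N_j\,p(L_{j+1},\eps)\leq\delta/2,\qquad\P\Big(\max_{s\leq ML_{j+1}}|\beta_s|>b_j\Big)\leq\delta/2 .
\]

\underline{Step 2: the trials.} Fix $j<J$, and write $L=L_{j+1}$ and $T=T_j$. We say that the level $n\geq0$ is a \emph{$j$-success} if $\sigma_n<\infty$ and one of the following holds:

\begin{itemize}
\item[(i)] $|\beta_s-\beta_{\sigma_n}|>b_j$ for some $s\in[\sigma_n,\min(\sigma_{n+L},\sigma_n+ML)]$;
\item[(ii)] (i) fails, $\sigma_n+2T\leq\sigma_{n+L}\leq\sigma_n+ML$, and
\[
\xi(X_s)\leq\Lambda_j\hbox{ on }[\sigma_n,\sigma_n+2T],\qquad\pi(X_s)\geq n+d\hbox{ on }[\sigma_n+T,\sigma_{n+L}],
\]
\[
Y_{\sigma_{n+L}}-Y_{\sigma_n+T}\geq\eta'L .
\]
\end{itemize}
This event belongs to $\G_{n+L'}$, where $L'=L+d$. We claim that its conditional probability given $\G_n$ is at most $\delta$.

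The conditional probability of (i) is at most $\delta/2$. For (ii), consider the path started at a point $x$ and driven by the increments of $\beta$ after $\sigma_n+T$. Let $Z$ be the set of $x$ for which there is $s\leq ML$ such that this path stays in $\{\pi\geq n+d\}$ up to time $s$, and its functional $Y$ has increased by at least $\eta'L$ at time $s$. Then (ii) implies the event $E$ of Lemma \ref{smear}, together with $X_{\sigma_n+T}\in Z$.

The set $Z$ depends only on the field in $\{\pi\geq n+\rho\}$ and on the increments of $\beta$ after $\sigma_n$. It is thus independent of $\G_n$, and the expected volume of its intersection with any lattice cube is at most $p(L,\eps)$. By Lemma \ref{smear}, (ii) has conditional probability at most $\delta/2$. This proves the claim.

Suppose that $[0,C_0t]$ contains at least $\eta t/4$ $j$-successes. Then some residue class modulo $L'$ contains at least $\eta t/(4L')$ of them. By the claim and a union bound, this has probability at most
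\begin{equation}\label{count}
L'\,2^{C_0t/L'+1}\,\delta^{\eta t/(4L')}=2L'\,2^{-t/L'} .
\end{equation}

\underline{Step 3: a fast path has many successes.} Let $t\geq4L_J/\eta$. Assume (\ref{good}), and assume that $H_t\geq\int_0^t\psi(\tau_{X_s}q)\,ds+\eta t$. We prove that, for some $j<J$, the interval $[0,C_0t]$ contains at least $\eta t/4$ $j$-successes. In view of Lemma \ref{size} and (\ref{count}), this will prove the theorem.

Let $R=\lfloor H_t\rfloor\leq C_0t$, and let $G_m=\sigma_{m+1}-\sigma_m$ for $0\leq m<R$. Then $\sum G_m\leq t$. Since $L_{j+1}\geq2L_j$, we have $\sum_{j<J}\min(x,L_{j+1})1_{\{x\geq L_j\}}\leq3x$ for all $x\geq0$. We can therefore fix $j<J$ such that
\begin{equation}\label{pigeon}
\sum_m\min(8KG_m,L_{j+1})\,1_{\{8KG_m\geq L_j\}}\leq\frac{24Kt}J\leq\frac{\eta t}{16}.
\end{equation}
Write again $L=L_{j+1}$ and $T=T_j$. For $0\leq n\leq R-L$, put
\[
\Delta_n=Y_{\sigma_{n+L}}-Y_{\sigma_n}=L-\int_{\sigma_n}^{\sigma_{n+L}}\psi(\tau_{X_s}q)\,ds\leq L .
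\]
Summing over $n$, we get
\[
\sum_n\Delta_n\geq L(R-L+1)-L(H_t-\eta t)\geq\tfrac34\,\eta tL .
\]
The terms with $\Delta_n<2\eta'L$ contribute at most $\eta tL/4$. Hence at least $\eta t/2$ levels satisfy $\Delta_n\geq2\eta'L$. Among them we discard those for which one of the following holds:

\begin{itemize}
\item[(a)] $\sum_{|k-n|\leq i}m_k>K(i+1)$ for some integer $i\geq0$;
\item[(b)] $\sigma_{n+L_j}-\sigma_n>ML_j$;
\item[(c)] $\sigma_{n+L}-\sigma_n>ML$;
\item[(d)] $m-n\leq8KG_m$ for some $m\in[n+L_j,n+L)$.
\end{itemize}
By the Hardy--Littlewood maximal inequality, (a) concerns at most $4C_0t/K$ levels. By Markov's inequality, each of (b) and (c) concerns at most $t/M$ levels. The number of levels in (d) is bounded by the left side of (\ref{pigeon}). Each of these four numbers is at most $\eta t/16$, so at least $\eta t/4$ levels remain.

Let $n$ be one of them, and assume that (i) fails. We check (ii). Since (c) fails, $\beta$ oscillates by at most $1/2$ on $[\sigma_n,\sigma_{n+L}]$. During this interval, a crossing of slab $k$ takes a time at least $1/(2m_k)$. Consider $i$ consecutive slabs, all with $|k-n|\leq2i-1$. Since (a) fails, their $m_k$ add up to at most $2Ki$. By the Cauchy--Schwarz inequality,
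\begin{equation}\label{cross}
\hbox{crossing these $i$ slabs takes a time at least }\ i/(4K).
\end{equation}
As $L>8KT$, it follows that $\sigma_{n+L}>\sigma_n+2T$, and that $|\pi(X_s)-n|<8KT+1$ on $[\sigma_n,\sigma_n+2T]$. On this interval $\xi(X_s)\leq\Lambda_j$, again because (a) fails. Moreover $Y_{\sigma_n+T}-Y_{\sigma_n}\leq8KT+1\leq\eta'L$, whence $Y_{\sigma_{n+L}}-Y_{\sigma_n+T}\geq\eta'L$.

Lastly, suppose that $\pi(X_s)<n+d$ for some $s\in[\sigma_n+T,\sigma_{n+L}]$. Since (b) fails, $s\in[\sigma_m,\sigma_{m+1})$ for some $m\in[n+L_j,n+L)$. Between $\sigma_m$ and $s$ the path crosses the slabs $n+d,\dots,m-1$. Their number is $i=m-n-d\geq(m-n)/2$, because $L_j\geq2d$. By (\ref{cross}), $G_m\geq(m-n)/(8K)$. This is (d), which was excluded. Thus (ii) holds, and the proof is complete.\qed

\subsection{Proofs of Theorem \ref{small} and of Theorem \ref{main} a)}

For a fixed field $q$ and an integer $m\geq1$, let $P^q_m$ be the law of $X$ started from a uniform point of $B_m$. We make two observations.

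First, let $E_t$ be events of $\P$-probability at most $Ce^{-\gamma t}$, for every starting point. By Markov's inequality and the Borel--Cantelli lemma,
\begin{equation}\label{quenched}
\hbox{almost surely, for all $m$,}\quad P^q_m(E_t)\leq e^{-\gamma t/2}\quad\hbox{for all large integers }t .
\end{equation}

Second, since $\nabla\cdot q=0$, the density of $X_t$ solves (\ref{eq}) with $f=0$. If $u_0$ is supported in $B_m$, the maximum principle gives
\[
\int_{\{x\cdot e\geq ct\}}u(t,x)\,dx\leq e^{rt}\,|B_m|\,P^q_m(X_t\cdot e\geq ct).
\]
Consequently, if $c>0$ and $r'>r$, then
\begin{equation}\label{crit}
\Big[\hbox{for all $m$, }P^q_m(H_t\geq ct)\leq e^{-r't}\hbox{ for all large integers }t\Big]\ \Longrightarrow\ c^*_{\eps,q,f}(e)\leq c .
\end{equation}

\noindent\textbf{Proof of Theorem \ref{small}.} Apply Theorem \ref{LD} with the constant function $\psi=(v\cdot e)^+$. Then use (\ref{quenched}) and (\ref{crit}), with $r_0=\gamma/3$.\qed

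\noindent\textbf{Proof of Theorem \ref{main} a).} If $\bar q\cdot e\leq0$, the result follows from Theorem \ref{small} and (\ref{scaling}). Assume that $\bar q\cdot e>0$. Multiplying $w$ by $\sqrt{r/r'}$ in (\ref{kappa}) shows that $\kappa(r')\leq\kappa(r)\,r'/r$ for $r'>r$. Fix $r'>r$ and $c>\kappa(r')\,\bar q\cdot e$. By (\ref{scaling}) and (\ref{crit}), it is enough to prove that, for $\eps$ small, almost surely and for all $m$,
\[
P^q_m(H_t\geq ct)\leq e^{-r'\eps t}\quad\hbox{for all large integers }t .
\]
Suppose that this fails along a sequence $\eps_n\to0$. We shall construct a first integral which contradicts the choice of $c$.

\underline{Step 1: conditioned tracers.} Let $(F_i)$ be an enumeration of the functions $\min(1,\|q-\tilde q\|_{C^3(B_k)})$, where $k\geq1$ is an integer and $\tilde q$ runs over a countable dense subset of $\X$. They embed $\X$ homeomorphically into the compact space $\mathbb K=[0,1]^{\mathbb N}$. The image is a Borel set by the Lusin--Souslin theorem, and we identify it with $\X$. Let $\mathcal P$ be the countable set of nonnegative polynomials on $\mathbb K$ with rational coefficients. Its elements are bounded, continuous and local on $\X$. They are dense among the nonnegative continuous functions on $\mathbb K$. Enumerate the pairs $(\psi,\eta)$, where $\eta>0$ is rational and
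\[
\psi=\frac{\bar q\cdot e}{\langle F1_\B\rangle}\,F\qquad\hbox{with }F\in\mathcal P,\ \langle F1_\B\rangle>0 .
\]

For each $n$, choose a field $q_n$, a radius $m_n$ and an integer $t_n\geq m_n$ such that $P_n=P^{q_n}_{m_n}$, with $\eps=\eps_n$, satisfies $P_n(H_{t_n}\geq ct_n)>e^{-r'\eps_nt_n}$. We can take $t_n$ so large that $\log t_n=o(\eps_nt_n)$. We can also require the bound (\ref{quenched}) at time $t_n$ for the complement of (\ref{good}), and for the events of Theorem \ref{LD} attached to those of the first $n$ pairs $(\psi,\eta)$ for which $\eps_n\leq\eps_0(\psi,\eta)$. Put
\[
E_n=\Big\{H_{t_n}\geq ct_n,\ \max_{s\leq t_n}|X_s-X_0|\leq C_0t_n\Big\},\qquad\tilde P_n=P_n(\,\cdot\mid E_n).
\]
For large $n$ we have $P_n(E_n)\geq\frac12e^{-r'\eps_nt_n}$. Hence events of $P_n$-probability at most $e^{-\gamma t_n}$, with $\gamma>0$ fixed, have a $\tilde P_n$-probability which tends to $0$.

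Let $\nu_n$ be the law of $X_s$ under $\tilde P_n$, with $s$ uniform in $[0,t_n]$. Let $Q_n$ be the image of $\nu_n$ under $x\mapsto\tau_xq_n$. After extraction, $Q_n$ converges weakly to a probability measure $Q$ on $\mathbb K$. Let $w^2$, with $w\geq0$, be the density of the absolutely continuous part of $Q$ with respect to $\mu$. Clearly $\langle w^2\rangle\leq1$.

\underline{Step 2: $w$ is large on $\B$.} Fix a pair $(\psi,\eta)$. With a $\tilde P_n$-probability tending to $1$, we have $ct_n\leq\int_0^{t_n}\psi(\tau_{X_s}q_n)\,ds+\eta t_n$. Hence $\int\psi\,dQ\geq c-\eta$ for every $\eta$. This means that
\[
\int F\,dQ\geq\frac c{\bar q\cdot e}\,\langle F1_\B\rangle\qquad\hbox{for all }F\in\mathcal P .
\]
By density, $Q\geq(c/\bar q\cdot e)\,1_\B\,\mu$. Therefore
\begin{equation}\label{large}
w^2\geq\frac{c}{\bar q\cdot e}>\kappa(r')\quad\hbox{on }\B .
\end{equation}
It is here that channels of vanishing density are excluded.

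\underline{Step 3: $w$ is invariant.} Fix $T>0$. Under $\tilde P_n$, with $s$ uniform in $[0,t_n-T]$, put
\[
\omega_n=\tau_{X_s}q_n,\qquad\omega_n'=\tau_{X_{s+T}}q_n,\qquad\beta^n=(\beta_{s+u}-\beta_s)_{0\leq u\leq T}.
\]
Fix $b>0$. For large $n$, the $P_n$-probability that $\max|\beta^n|>b$ for a proportion larger than $b$ of the times $s$ is at most $e^{-t_n}$. Hence $\beta^n\to0$ in probability.

By Skorokhod's theorem, after extraction we may assume that $(\omega_n,\omega_n',\beta^n)\to(\omega,\omega',0)$ almost surely. Both $\omega$ and $\omega'$ have the law $Q$. When $\omega\in\X$, the convergence $\omega_n\to\omega$ holds in $C^3_{loc}$, and so $\omega'=S_T\omega$ by continuous dependence. Thus the image of $Q|_\X$ under $S_T$ is at most $Q|_\X$. These two measures have the same mass, so they are equal. Since $S_T$ is invertible and preserves $\mu$, it preserves the absolutely continuous part of $Q|_\X$. That is, $w\circ S_T=w$.

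\underline{Step 4: the energy of $w$.} We use the argument of Donsker and Varadhan \cite{DV}. Let $\mathbf F$ be a smooth vector field, and put $W=\eps_n(\nabla\cdot\mathbf F-|\mathbf F|^2)$. Let $D_n$ be the ball of radius $(C_0+2)t_n$ centered at $0$, in which the path stays on $E_n$. For $\phi\in H^1_0(D_n)$ we have
\[
\int W\phi^2\leq\eps_n\int|\nabla\phi|^2\qquad\hbox{and}\qquad\int\phi\,q_n\cdot\nabla\phi=0 .
\]
The Dirichlet semigroup of $\eps_n\Delta+q_n\cdot\nabla+W$ is therefore a contraction of $L^2(D_n)$. By the Feynman--Kac formula and Jensen's inequality,
\[
\exp\Big(t_n\int W\,d\nu_n\Big)\leq\frac{(|D_n|/|B_{m_n}|)^{1/2}}{P_n(E_n)} .
\]
Thus $\int(\nabla\cdot\mathbf F-|\mathbf F|^2)\,d\nu_n\leq r'+o(1)$, uniformly in $\mathbf F$. This is the dual form of the statement that
\[
\nu_n=w_n^2\,dx,\qquad w_n\in H^1(\R^N),\qquad\int|\nabla w_n|^2\leq r'+o(1).
\]
After extraction, $\int|\partial_iw_n|^2\to r_i$ for each $i$, and $\sum r_i\leq r'$.

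Let $z=\lambda e_i$, where $e_i$ is a coordinate vector and $\lambda\in\R$. Let $Q'$ be a limit point of the images of $Q_n$ under $\tau_z$. The coupling argument of Step 3, applied to $\tau_z$ and to $\tau_{-z}$, shows that $Q'|_\X$ is the image of $Q|_\X$ under $\tau_z$. Its absolutely continuous part thus has the density $w^2\circ\tau_{-z}$.

The squared Hellinger distance $\int(\sqrt{dQ}-\sqrt{dQ'})^2$ is at least that of the absolutely continuous parts. It is lower semicontinuous under weak convergence, and it does not increase when the measures are pushed forward. Consequently
\[
\langle(w-w\circ\tau_{-z})^2\rangle\leq\limsup_n\int\big(w_n(x)-w_n(x-z)\big)^2dx\leq\lambda^2r_i .
\]
It follows that $\langle|\nabla w|^2\rangle\leq r'$. Hence $w$ belongs to $\I$ and is admissible for $\kappa(r')$. This contradicts (\ref{large}).\qed

\subsection{Proof of Theorem \ref{main} b)}

Let $u$ solve $u_t+Aq\cdot\nabla u=\Delta u+f(u)$, and put $U=\log u\leq0$ for $t>0$. We test the equation with a first integral divided by $u$, as in \cite{BHN2}, and with a moving cut-off. Let $w\in\I$ be bounded, and let $\chi(t,x)$ be smooth with compact support in $x$. Since $\nabla\cdot(qw^2)=0$,
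\begin{equation}\label{log}
\begin{split}
\frac d{dt}\int w^2\chi^2U={}&\int w^2\chi^2\Big(|\nabla U|^2+\frac{f(u)}u\Big)-2\int w\chi\,\nabla(w\chi)\cdot\nabla U\\
&+\int w^2U\big(\partial_t\chi^2+Aq\cdot\nabla\chi^2\big).
\end{split}
\end{equation}

\underline{Step 1: the speed is nonnegative.} Let $R\geq1$. By Poincar\'e's lemma, $q$ coincides in $B_R$ with a compactly supported divergence-free $C^2$ field. By (\ref{H2}) and separability, there is $h\in\H$ such that $|q+h|\leq1/R$ in $B_R$ with positive probability. The same event has positive probability for $q$. By (\ref{H1}), almost surely $|q|\leq1/R$ in some ball of radius $R$.

Take $w=1$, and take $\chi=\chi(x)$ supported in this ball with $\int\chi^2=1$ and $\int|\nabla\chi|^2\leq C/R^2$. Then (\ref{log}) gives
\[
\frac d{dt}\int\chi^2U\geq\int\chi^2\,\frac{f(u)}u-\frac{2C+A^2}{R^2} .
\]
If $u$ tended to $0$ in $L^1$ of this ball, the first term on the right would tend to $r$. For $R$ large, this is incompatible with $U\leq0$. Hence $c^*_{1,Aq,f}(e)\geq0$, which settles the case $\bar q\cdot e\leq0$.

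\underline{Step 2: choice of the first integral.} Assume now that $\bar q\cdot e>0$. Let $w_0$ be admissible in (\ref{kappa}). Put $w_1=\min(w_0,a(w_0))$ and, for $s\in(0,1)$,
\[
w^2=sw_1^2+1-s\langle w_1^2\rangle .
\]
Then $w\in\I$ is bounded, and
\[
w^2\geq1-s,\qquad\langle w^2\rangle=1,\qquad\langle|\nabla w|^2\rangle\leq sr,\qquad a(w)^2\geq s\,a(w_0)^2 .
\]
By invariance and Proposition \ref{erg}, the vector $\mathbf v=A\langle w^2q(0)\rangle$ equals $A\langle w^2V\rangle=A\,a(w)^2\bar q$. It is enough to prove that $c^*_{1,Aq,f}(e)\geq\mathbf v\cdot e$ almost surely, and then to use a maximizing sequence.

Let $D=B(\mathbf v,\delta)$ with $\delta>0$ small. For $\varphi\in C_c^\infty(\R^N)$ with $\int\varphi^2=1$, we take $\chi=t^{-N/2}\varphi(x/t)$, so that $\partial_t\chi^2=-\nabla\cdot(\chi^2x/t)$. We also put $\tilde U_t(y)=U(t,ty)/t$.

\underline{Step 3: an a priori bound.} Use (\ref{log}) with $1$ in place of $w$, and with $\varphi>0$ on $\overline D$. Its last term equals $\int\chi^2\nabla U\cdot(x/t-Aq)$. By the ergodic theorem, $\int\chi^2|q|^2$ is almost surely bounded for $t\geq1$. Hence
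\[
\frac d{dt}\int\chi^2U\geq\frac12\int\chi^2|\nabla U|^2-C\qquad\hbox{for }t\geq1,
\]
with a finite random constant. As $U\leq0$, this gives $\int\chi^2|U|\leq Ct$ and $\int_1^T\!\int\chi^2|\nabla U|^2\leq CT$. By Poincar\'e's inequality,
\begin{equation}\label{apriori}
\int_1^T\|\tilde U_t\|^2_{H^1(D)}\,dt\leq CT .
\end{equation}

\underline{Step 4: conclusion.} Use now (\ref{log}) with $w$, and with $\varphi$ supported in $D$. Its last term equals
\[
\int\chi^2\nabla U\cdot(x/t-\mathbf v)\,dx+\int_D\tilde U_t\,k_t\,dy,
\]
where
\[
k_t(y)=\big(1-w^2(ty)\big)\,\nabla\cdot(y\varphi^2)+\big(A(w^2q)(ty)-\mathbf v\big)\cdot\nabla\varphi^2 .
\]
By the ergodic theorem, $k_t\to0$ weakly in $L^2(D)$, and hence strongly in the dual of $H^1(D)$. By (\ref{apriori}), $\int_1^T\!\int_D\tilde U_tk_t=o(T)$.

Fix $\alpha\in(0,1-s)$. Since $|x/t-\mathbf v|\leq\delta$ on the support of $\chi$, Young's inequality gives
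\[
\frac d{dt}\int w^2\chi^2U\geq\int w^2\chi^2\frac{f(u)}u-\frac1{1-\alpha}\int|\nabla(w\chi)|^2-\frac{\delta^2}{4\alpha(1-s)}+\int_D\tilde U_tk_t .
\]
By the ergodic theorem again, $\int w^2\chi^2\to1$ and $\int|\nabla(w\chi)|^2\to\langle|\nabla w|^2\rangle\leq sr$.

Suppose that $t^{-N}\int_{tD}u(t,x)\,dx\to0$. Then $\int w^2\chi^2f(u)/u\to r$. For $\delta$ so small that
\[
r-\frac{sr}{1-\alpha}-\frac{\delta^2}{4\alpha(1-s)}>0,
\]
we obtain $\int w^2\chi^2U\to+\infty$, which is absurd. Therefore $\limsup t^{-N}\int_{tD}u>0$, and $c^*_{1,Aq,f}(e)\geq\mathbf v\cdot e-\delta$. Letting $\delta\to0$ completes the proof.\qed

\section{Application to pulsating fronts in random periodic flows}\label{sec:per}

We now return to the periodic framework, and we ask what the limit (\ref{Z}) is for a typical flow with many independent modes.

Let $q$ satisfy (\ref{H1}) and (\ref{H2}), with $\bar q=0$. For large integers $L$, let $q^L$ be a random $L\Z^N$-periodic element of $\X$, with zero average over its cell. We assume that its restriction to each ball of radius $L/4$ has the same law as that of $q$. For example, one can periodize the white noises in (\ref{example}) and add a $\Z^N$-periodic flow $q_0$ of zero mean.

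\begin{thm}\label{per}
Let $f$ be as in Theorem \ref{thZ}, and let $\gamma_L(e)$ be the limit (\ref{Z}) for the flow $q^L$. Then $\gamma_L(e)\to0$ in probability as $L\to+\infty$.
\end{thm}

\noindent\textbf{Proof.} Taking $w$ constant shows that $\gamma_L(e)\geq0$. Fix $\eta>0$ and put $T=\sqrt L$. The event $E_L=\{\|q^L\|_\infty\leq\sqrt L/8\}$ has a probability tending to $1$. On this event, the streamlines move by at most $L/8$ up to time $T$. Let $\Phi^L$ be the flow of $q^L$, and let $G_L$ be the set of points $y$ of the cell such that $(\Phi^L_T(y)-y)\cdot e\geq\eta T$. Theorem \ref{LD}, with $\eps=0$ and $\psi=0$, gives
\[
\E\big[\,|G_L|\,1_{E_L}\big]\leq CL^Ne^{-\gamma\sqrt L}.
\]
Let $w$ be admissible in (\ref{Z}). The measure $w^2dy$ on the torus is invariant under $\Phi^L$, and Sobolev's inequality bounds $\|w\|_{2N/(N-2)}$ independently of $L$. Hence, on $E_L$,
\[
\int(q^L\cdot e)\,w^2=\frac1T\int(\Phi^L_T(y)-y)\cdot e\ w^2\,dy\leq\eta+C\sqrt L\,|G_L|^{2/N}.
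\]
The last term does not depend on $w$ and tends to $0$ in probability.\qed

\section{Open problems}

Corollary \ref{bend} gives no rate. Damk\"ohler's classical argument predicts a speed of order $\sqrt A$ for flows such as (\ref{example}). We prove neither half of this prediction, because the constants in Theorem \ref{LD} come from compactness and from an ergodic theorem.

The finite range of dependence is essential to Step 2 of the proof of Theorem \ref{LD}, and (\ref{H2}) excludes analytic fields. It would be interesting to treat long-range correlations and band-limited flows.

When $\bar q\cdot e>0$ and $f$ is not of KPP type, Theorem \ref{main} gives only an upper bound, and the exact limit is not determined. Lastly, we do not know whether $c^*_{\eps,q,f}(e)$ converges as $\eps\to0$ for a fixed reaction.

\section{Conclusions}

For periodic flows, the large drift limit (\ref{Z}) depends on the channels of the flow, and it can be positive with no mean flow at all. We have shown that, in dimension three or more, a Gaussian disorder of any strength leaves at most one class of ballistic streamlines, and that a front cannot gain speed by using rare ones. The KPP limit then takes the form $\kappa\,(\bar q\cdot e)^+$. In the absence of a mean flow, the speed is sublinear in the amplitude for every nonlinearity considered here.

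\end{document}
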